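\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\newcommand{\RN}{\overline{RN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{The Kurosh--Chernikov class $\overline{RN}$ is not radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\overline{RN}$-group is a group in which every series, of any order type, has a refinement with abelian factors. We construct a countable group that is the product of two normal $\overline{RN}$-subgroups and has every countable group as a factor of some series. We also construct a residually finite group whose largest normal $\overline{RN}$-subgroup is abelian, with quotient an infinite $\overline{RN}$-group. Thus both questions in Kemkhadze's Problem~2.22(a) of the Kourovka Notebook have negative answers.
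\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{series}, or normal system, of a group $G$ is a chain of subgroups with the following properties. It contains $1$ and $G$, it is closed under unions and intersections, and $V$ is normal in $\Lambda$ whenever $V<\Lambda$ are members with no member strictly between them. Such a pair is a \emph{jump}, and $\Lambda/V$ is a \emph{factor}. A subgroup is \emph{serial} if it belongs to some series.

Kurosh and Chernikov \cite{KC} used series to extend solvability to infinite groups. An \emph{$RN$-group} is a group that has a series with abelian factors. This condition is weak, since free groups satisfy it. An \emph{$\RN$-group} is a group in which every series can be refined to one with abelian factors. Equivalently, all factors of all its series are $RN$-groups. The two classes are also denoted $SN$ and $\overline{SN}$; see \cite[Chapter~8]{Robinson} for their general theory.

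The class $\RN$ behaves well in several respects:
\begin{itemize}
\item it contains all locally solvable groups;
\item it satisfies Mal'cev's local theorem;
\item it passes to quotients and to serial subgroups.
\end{itemize}
It does not pass to arbitrary subgroups: Wilson \cite{Wilson} showed that an $\RN$-group can contain a non-abelian free group. For the analogous class defined by chains of normal subgroups, this had been shown by Merzlyakov \cite{Merzlyakov} and Hall \cite{Hall}.

The product of two solvable normal subgroups is solvable, and so a finite group has a solvable radical. In the 1967 issue of the Kourovka Notebook, Kemkhadze asked whether $\RN$ provides such a radical in all groups. Let $\Sigma(G)$ be the subgroup generated by the normal $\RN$-subgroups of $G$. His problem, still listed as unsolved in the 2026 issue \cite[Problem~2.22(a)]{Kourovka}, has two parts.

\begin{question}\label{q:radical}
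Is $\RN$ \emph{radical}, that is, is $\Sigma(G)$ always an $\RN$-group?
\end{question}

\begin{question}\label{q:strong}
Is $\RN$ \emph{strongly radical}, that is, is it radical with $\Sigma(G/\Sigma(G))=1$ for all $G$?
\end{question}

The usual argument for solvable groups does not apply, because the image of a serial subgroup in a quotient need not be serial. It does apply if all subgroups of the quotient are $\RN$-groups (Remark~\ref{rem:positive}). Hence, if a product of two normal $\RN$-subgroups leaves the class, both of them must contain subgroups outside $\RN$, as Wilson's groups do.

We show that each of the two conditions fails separately.

\begin{theorem*}
Let $p$ be an odd prime.
\begin{enumerate}
\item There is a countable group $G=M_1M_2$, where $M_1$ and $M_2$ are normal $\RN$-subgroups and $M_1\cap M_2$ is an elementary abelian $p$-group, such that every countable group is a factor of a series of $G$. In particular, $\Sigma(G)=G$ is not an $\RN$-group.
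\item There is a countable group $E$, residually a finite $p$-group, such that $\Sigma(E)$ is an elementary abelian $p$-group and $E/\Sigma(E)$ is an infinite $\RN$-group. In particular, $\RN$ is not closed under extensions.
\end{enumerate}
\end{theorem*}

Both examples are built on the congruence subgroup $Q$ of level $p$ in $\SL_2(\Z_{(p)})$. A non-solvable subgroup of $Q$ normally generates enough finitely generated subgroups to cover a subgroup of finite index (Section~\ref{sec:Q}). The construction of $G$ then has three stages.
\begin{enumerate}
\item We prove that $A\rtimes Q$ is an $\RN$-group whenever certain linear systems have solutions in the module $A$. The solutions need not be unique (Section~\ref{sec:M}).
\item We adjoin such solutions freely to a $(Q\times Q)$-module, for each of the two factors. Over the diagonal subgroup, this only adds a free direct summand (Section~\ref{sec:A}).
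\item We choose the initial module so that its semidirect product with the diagonal has a free serial subgroup. This subgroup remains serial in $G=A\rtimes(Q\times Q)$ (Section~\ref{sec:G}).
\end{enumerate}

Several ingredients come from earlier work. The use of matrix groups over local rings in this subject goes back to \cite{Merzlyakov,Hall,Wilson}, and we claim no novelty for the case $A=0$ of the first stage. Lemma~\ref{lem:serial} is the easy direction of a known criterion for seriality; compare \cite{HickinPhillips}. The group equations in Lemma~\ref{lem:projection} are contractible equations in the sense of Levine \cite{Levine}. The main point here is that a module can solve their linearizations over both factors of $Q\times Q$ and still embed in a free module over the diagonal. The appendix states the two arithmetic theorems on which Section~\ref{sec:Q} relies.

Our argument depends on the action of both factors on $M_1\cap M_2$, and it does not decide the following special case.

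\begin{question}
Is the direct product of two $\RN$-groups an $\RN$-group?
\end{question}

\subsection*{Conventions}
Conjugation is $x^y=y^{-1}xy$. Modules are right modules over group algebras with coefficients in $\Fp$, and $I_X$ is the augmentation ideal of $\Fp X$. Elements of $A\rtimes X$ are written $x\cdot a$, with $x\in X$ and $a\in A$. Inside $A$ we use additive notation, so that $a^x=ax$. We allow the trivial group as a factor of any series.

\section{The congruence group \texorpdfstring{$Q$}{Q}}\label{sec:Q}

Throughout, $p$ is an odd prime and $\Z_{(p)}$ is the ring of rational numbers with denominator prime to $p$. For $k\ge1$ put
\[
Q_k=\{g\in\SL_2(\Z_{(p)}) : g\equiv1 \bmod p^k\},\qquad Q=Q_1.
\]
Each $Q/Q_k$ is a finite $p$-group, and
\begin{equation}\label{eq:central}
[Q,Q_k]\le Q_{k+1},\qquad \bigcap_k Q_k=1.
\end{equation}
Since $p$ is odd, $-1\notin Q$. By the classical ping-pong argument, the subgroup
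\begin{equation}\label{eq:F}
F=\left\langle \begin{pmatrix}1&p\\0&1\end{pmatrix},\begin{pmatrix}1&0\\p&1\end{pmatrix}\right\rangle\le Q
\end{equation}
is free of rank $2$. In particular, $Q$ is not solvable.

\begin{lemma}\label{lem:augmentation}
If $X=Q$ or $X=Q\times Q$, then $\bigcap_n I_X^n=0$.
\end{lemma}

\begin{proof}
Let $0\ne r\in\Fp X$. Some finite $p$-quotient $\bar X$ of $X$ separates the elements of the support of $r$, so $r$ has non-zero image in $\Fp\bar X$. The augmentation ideal of $\Fp\bar X$ is nilpotent. Hence $r\notin I_X^n$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $S\le Q$ be a non-solvable subgroup. Then
\begin{enumerate}
\item $S$ has a finitely generated subgroup that is Zariski dense in $\SL_2$;
\item $S$ has no non-trivial solvable normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zassenhaus's theorem, a locally solvable linear group over a field is solvable \cite[Chapter~3]{Wehrfritz}. So $S$ has a finitely generated non-solvable subgroup $S_0$.

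Suppose that $S_0$ is not Zariski dense. Its closure has dimension at most $2$, so the identity component of the closure is solvable. Thus $S_0$ has a solvable normal subgroup of finite index, say of derived length $d$ and index $j$. A $p$-group of order at most $j$ has derived length at most $j$. Hence the image of $S_0$ in each $Q/Q_k$ has derived length at most $d+j$. By \eqref{eq:central}, $S_0$ is solvable, a contradiction. This proves (1).

By (1), the Zariski closure of a solvable normal subgroup of $S$ is a solvable normal subgroup of $\SL_2$. It therefore lies in $\{\pm1\}$, and $Q\cap\{\pm1\}=1$.
\end{proof}

The next proposition is the only place where arithmetic is used.

\begin{proposition}\label{prop:cover}
For every non-solvable subgroup $S\le Q$ there is $k\ge1$ with the following property. Each element of $Q_k$ lies in a finitely generated subgroup $\Gamma\le Q$ such that the normal closure of $S\cap\Gamma$ in $\Gamma$ is $\Gamma$.
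\end{proposition}

\begin{proof}
For coprime positive integers $m,n$, let $K_m(n)$ be the kernel of reduction modulo $n$ in $\SL_2(\Z[1/m])$.

Choose a finitely generated Zariski dense subgroup $S_0\le S$. It lies in $\SL_2(\Z[1/m_0])$ for some $m_0\ge2$ prime to $p$. By Theorem~A of the appendix, its closure $C$ in $\prod_{\ell\nmid m_0}\SL_2(\Z_\ell)$ is open. So there are $k\ge1$ and a positive integer $d$ prime to $pm_0$ such that $C$ contains all elements congruent to $1$ modulo $p^kd$.

Let $q\in Q_k$. Choose a positive multiple $m$ of $m_0d$, prime to $p$, such that $q\in\SL_2(\Z[1/m])$, and set
\[
\Gamma=S_0\,K_m(p^k).
\]
This is a subgroup of $Q$ containing $q$. It has finite index in the finitely generated group $\SL_2(\Z[1/m])$, so it is finitely generated. Let $N$ be the normal closure of $S_0$ in $\Gamma$. By Theorem~B, $N$ contains $K_m(n)$ for some $n$ prime to $m$.

Take $\gamma\in K_m(p^k)$. Consider the element of $\prod_{\ell\nmid m_0}\SL_2(\Z_\ell)$ whose component at $\ell$ is $\gamma$ if $\ell\nmid m$ and is $1$ if $\ell\mid m$. Since $d\mid m$, this element is congruent to $1$ modulo $p^kd$, so it belongs to $C$. Hence some $s\in S_0$ satisfies $s\equiv\gamma\bmod n$, and $\gamma\in S_0K_m(n)\subseteq N$. Therefore $N=\Gamma$.
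\end{proof}

\section{The semidirect product \texorpdfstring{$M$}{M}}\label{sec:M}

We now give a condition on a $Q$-module $A$ under which $M=A\rtimes Q$ is an $\RN$-group. Normal generation enters through the following observation.

\begin{lemma}\label{lem:serial}
Let $H$ be a serial subgroup of a group $M$, and let $Z\le M$ be finitely generated. If the normal closure of $H\cap Z$ in $Z$ is $Z$, then $Z\le H$.
\end{lemma}

\begin{proof}
Fix a series through $H$, and suppose that $Z\not\le H$. Let $\Lambda$ be the intersection of the members that contain $Z$, and let $V$ be the union of the other members. Then $H\le V$. Since $Z$ is finitely generated and the members form a chain, $Z\not\le V$. Thus $V<\Lambda$ is a jump, and $V\cap Z$ is a proper normal subgroup of $Z$ containing $H\cap Z$. This contradicts the hypothesis.
\end{proof}

\begin{definition}
A square matrix over $\Fp X$ is \emph{special} if it is congruent to the identity matrix modulo $I_X$. An $X$-module $A$ is \emph{saturated} if the equation
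\[
aT=b
\]
has a solution $a\in A^n$ for every $n$, every special $n\times n$ matrix $T$, and every row $b\in A^n$.
\end{definition}

\begin{lemma}\label{lem:projection}
Let $A$ be a saturated $Q$-module, let $M=A\rtimes Q$, and let $\pi\colon M\to Q$ be the projection. If $H$ is serial in $M$, then $\pi(H)$ is solvable or contains $Q_k$ for some $k$.
\end{lemma}

\begin{proof}
Suppose that $S=\pi(H)$ is not solvable. Let $\Gamma=\langle y_1,\dots,y_n\rangle\le Q$ be normally generated by $S\cap\Gamma$. By Proposition~\ref{prop:cover}, it is enough to prove that every such $\Gamma$ lies in $S$.

There are finitely many elements $s_{ij}\in S\cap\Gamma$ and group words $v_{ij}$ such that
\[
y_i=\prod_j s_{ij}^{\,v_{ij}(y_1,\dots,y_n)}\qquad(1\le i\le n).
\]
Choose $h_{ij}\in H$ with $\pi(h_{ij})=s_{ij}$, and form the words with constants
\[
W_i(Y_1,\dots,Y_n)=\prod_j h_{ij}^{\,v_{ij}(Y_1,\dots,Y_n)}.
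\]
Every variable has exponent sum zero in every $W_i$. We will solve the system
\begin{equation}\label{eq:system}
Y_i=W_i(Y_1,\dots,Y_n)\qquad(1\le i\le n)
\end{equation}
in $M$, with $Y_i=y_i\cdot a_i$ and $a_i\in A$.

The element $W_i(y_1,\dots,y_n)$ projects to $y_i$, so it equals $y_i\cdot b_i$ for some $b_i\in A$. Now substitute $Y_l=y_l\cdot a_l$ in $W_i$ and move all the $a_l^{\pm1}$ to the right. Since $A$ is abelian, an occurrence of $Y_l^{\pm1}$ contributes a term $\pm a_lg$, with the same sign, where $g\in Q$ does not depend on $a_1,\dots,a_n$. Hence
\[
W_i(y_1\cdot a_1,\dots,y_n\cdot a_n)=y_i\cdot\Bigl(b_i+\sum_l a_lD_{li}\Bigr)
\]
for certain $D_{li}\in\Fp Q$. The augmentation of $D_{li}$ is the exponent sum of $Y_l$ in $W_i$ modulo $p$, which is zero. So the matrix $1-D$ is special, and \eqref{eq:system} becomes $a(1-D)=b$. This has a solution because $A$ is saturated.

Let $z_i=y_i\cdot a_i$ be the resulting solution of \eqref{eq:system}, and let $Z$ be generated by all the $z_i$ and $h_{ij}$. The equations show that $Z$ is normally generated by the elements $h_{ij}\in H$. By Lemma~\ref{lem:serial}, $Z\le H$. Therefore $y_i=\pi(z_i)\in S$ for all $i$.
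\end{proof}

\begin{proposition}\label{prop:RN}
If $A$ is a saturated $Q$-module, then $A\rtimes Q$ is an $\RN$-group. In particular, $Q$ is an $\RN$-group.
\end{proposition}

\begin{proof}
Let $V<\Lambda$ be a jump in a series of $A\rtimes Q$. The factor $\Lambda/V$ has the abelian normal subgroup $(\Lambda\cap A)V/V$, with quotient $\pi(\Lambda)/\pi(V)$. The class $RN$ is closed under extensions, so it suffices to show that $\pi(\Lambda)/\pi(V)$ is an $RN$-group. This is clear if $\pi(\Lambda)$ is solvable, so assume it is not.

\emph{Case $\pi(V)$ is not solvable.} By Lemma~\ref{lem:projection}, $\pi(V)$ contains some $Q_k$. Then $\pi(\Lambda)/\pi(V)$ is a finite $p$-group.

\emph{Case $\pi(V)$ is solvable.} By Lemma~\ref{lem:dense}(2), $\pi(V)=1$. By \eqref{eq:central}, the subgroups $\pi(\Lambda)\cap Q_k$, together with $1$, form a series of $\pi(\Lambda)$ with abelian factors.

For the last assertion, take $A=0$.
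\end{proof}

\section{The module \texorpdfstring{$A$}{A}}\label{sec:A}

From now on we write
\[
X=Q\times Q,\qquad X_1=Q\times1,\qquad X_2=1\times Q,\qquad \Delta=\{(q,q):q\in Q\},
\]
and $R=\Fp X=\Fp Q\otimes\Fp Q$. We regard $R^n$ as the right module of columns.

\begin{lemma}\label{lem:cokernel}
Let $T$ be a special $n\times n$ matrix over $\Fp X_1$ or over $\Fp X_2$. Then the map $R^n\to R^n$, $r\mapsto Tr$, is injective, and its cokernel is a free $\Fp\Delta$-module.
\end{lemma}

\begin{proof}
Write $T=1-D$. If $Tr=0$, then $r=D^jr$ for every $j$. The entries of $r$ thus lie in $\bigcap_jI_X^j$, and $r=0$ by Lemma~\ref{lem:augmentation}.

By symmetry, assume that $T$ has entries in $\Fp X_1$. Then
\[
R^n/TR^n\cong U\otimes\Fp Q,\qquad U=(\Fp Q)^n/T(\Fp Q)^n,
\]
where $(q,q)\in\Delta$ sends $u\otimes g$ to $uq\otimes gq$. Let $\{u_\alpha\}$ be a basis of $U$ over $\Fp$. For each $q\in Q$, the elements $u_\alpha q\otimes q$ form a basis of the subspace $U\otimes q$. Hence the elements $u_\alpha\otimes1$ form a basis of $U\otimes\Fp Q$ over $\Fp\Delta$.
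\end{proof}

\begin{proposition}\label{prop:module}
Every countable $X$-module $A_0$ is a submodule of a countable $X$-module $A$ such that
\begin{enumerate}
\item $A$ is saturated as an $X_1$-module and as an $X_2$-module;
\item $A=A_0\oplus P$ as a $\Delta$-module, where $P$ is free over $\Fp\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define countable modules $A_0\subseteq A_1\subseteq\cdots$ inductively. Given $A_j$, consider all triples $\tau=(n_\tau,T_\tau,b_\tau)$ in which $T_\tau$ is a special $n_\tau\times n_\tau$ matrix over $\Fp X_1$ or over $\Fp X_2$, and $b_\tau\in A_j^{n_\tau}$ is a row. There are countably many of them. Let $A_{j+1}$ be the cokernel of the homomorphism of $R$-modules
\[
\bigoplus_\tau R^{n_\tau}\longrightarrow A_j\oplus\bigoplus_\tau R^{n_\tau},\qquad
(r_\tau)_\tau\longmapsto\Bigl(-\sum_\tau b_\tau r_\tau,\ (T_\tau r_\tau)_\tau\Bigr).
\]
By Lemma~\ref{lem:cokernel}, the image of this homomorphism meets $A_j$ trivially. So $A_j$ embeds in $A_{j+1}$. By the same lemma,
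\[
A_{j+1}/A_j\cong\bigoplus_\tau R^{n_\tau}/T_\tau R^{n_\tau}
\]
is free over $\Fp\Delta$. Hence $A_{j+1}=A_j\oplus P_j$ for a free $\Fp\Delta$-submodule $P_j$.

Let $x_1,\dots,x_{n_\tau}\in A_{j+1}$ be the images of the standard basis vectors of the summand indexed by $\tau$. Taking $r_\tau$ to be the $s$-th basis vector gives $\sum_l x_l(T_\tau)_{ls}=(b_\tau)_s$. Thus the row $x=(x_1,\dots,x_{n_\tau})$ satisfies $xT_\tau=b_\tau$.

Put $A=\bigcup_jA_j$. Every row over $A$ has its entries in some $A_j$, which gives (1). Assertion (2) holds with $P=\bigoplus_jP_j$.
\end{proof}

\section{The groups \texorpdfstring{$G$ and $E$}{G and E} and their serial subgroups}\label{sec:G}

Call a subgroup $H$ of a group $Y$ \emph{$\omega$-descendant} if there are subgroups
\[
Y=Y_0\trianglerighteq Y_1\trianglerighteq Y_2\trianglerighteq\cdots\qquad\text{with}\qquad\bigcap_nY_n=H.
\]
Such a subgroup is serial. Seriality is transitive, as one sees by concatenating series.

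\begin{lemma}\label{lem:free}
Suppose that a group $Y$ has a serial subgroup $H$ that is free of finite rank at least $2$. Then every countable group is a factor of a series of $Y$, and $Y$ is not an $\RN$-group.
\end{lemma}

\begin{proof}
The derived subgroup $H'$ is free of countably infinite rank, so every countable group has the form $H'/K$ with $K\trianglelefteq H'$. In a series through $H$, replace the part below $H$ by $1\trianglelefteq K\trianglelefteq H'\trianglelefteq H$. If $H'/K$ is finite, simple and non-abelian, this series has no refinement with abelian factors.
\end{proof}

We obtain free serial subgroups by intersecting a semidirect product with a conjugate of its complement in a larger semidirect product.

\begin{lemma}\label{lem:complement}
Let $B$ be a free $\Fp Q$-module, let $A\subseteq B$ be a submodule, and let $e\in B$. Then $A\rtimes Q$ has an $\omega$-descendant subgroup isomorphic to
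\[
S=\{q\in Q: e-eq\in A\}.
\]
\end{lemma}

\begin{proof}
Put $Y_n=BI_Q^n\rtimes Q$, so that $Y_0=B\rtimes Q$. The group $Q$ acts trivially on $BI_Q^n/BI_Q^{n+1}$, and therefore $Y_{n+1}\trianglelefteq Y_n$. Since $B$ is free, Lemma~\ref{lem:augmentation} gives $\bigcap_nY_n=Q$.

Conjugate this chain by $e\in B\le Y_0$ and intersect it with $A\rtimes Q$. We find that $Q^e\cap(A\rtimes Q)$ is $\omega$-descendant in $A\rtimes Q$. Finally,
\[
q^e=q\cdot(e-eq)\qquad(q\in Q),
\]
so this intersection is $S^e\cong S$.
\end{proof}

Let $F$ be the free group \eqref{eq:F}, and put $F_\Delta=\{(f,f):f\in F\}$. Define $A_0$ to be the kernel of the map of right $X$-modules
\[
R\longrightarrow\Fp[F_\Delta\backslash X],\qquad x\longmapsto F_\Delta x\quad(x\in X).
\]
Then
\begin{equation}\label{eq:stabilizer}
1-(q,q)\in A_0\iff q\in F.
\end{equation}
Let $A\supseteq A_0$ be the module provided by Proposition~\ref{prop:module}, and set
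\[
G=A\rtimes X,\qquad M_1=A\rtimes X_1,\qquad M_2=A\rtimes X_2.
\]
The following theorem answers Question~\ref{q:radical}.

\begin{theorem}\label{thm:G}
The countable group $G$ is the product of the normal $\RN$-subgroups $M_1$ and $M_2$, whose intersection is an elementary abelian $p$-group. Every countable group is a factor of a series of $G$. Hence $\RN$ is not radical.
\end{theorem}

\begin{proof}
Clearly $M_1$ and $M_2$ are normal, $M_1M_2=G$, and $M_1\cap M_2=A$. They are $\RN$-groups by Propositions~\ref{prop:module}(1) and~\ref{prop:RN}. By Lemma~\ref{lem:free}, it remains to find a serial subgroup of $G$ isomorphic to $F$.

\emph{From $G$ to $A\rtimes\Delta$.} Put
\[
\Delta_k=\Delta(Q_k\times Q_k)=\{(q_1,q_2)\in X:q_1\equiv q_2\bmod p^k\}.
\]
Then $\Delta_1=X$ and $\bigcap_k\Delta_k=\Delta$. By \eqref{eq:central}, the group $Q_k\times Q_k$ is central in $X$ modulo $Q_{k+1}\times Q_{k+1}$, so $\Delta_{k+1}\trianglelefteq\Delta_k$. The subgroups $A\rtimes\Delta_k$ therefore show that $A\rtimes\Delta$ is $\omega$-descendant in $G$.

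\emph{From $A\rtimes\Delta$ to $F$.} By Proposition~\ref{prop:module}(2), there is an inclusion of $\Delta$-modules
\[
A=A_0\oplus P\subseteq R\oplus P=:B.
\]
Both $R$ and $P$ are free over $\Fp\Delta$, and hence so is $B$. Take $e=(1,0)\in B$. By \eqref{eq:stabilizer}, the element $e-e(q,q)$ lies in $A$ exactly when $q\in F$. Lemma~\ref{lem:complement}, applied to $\Delta\cong Q$, gives an $\omega$-descendant subgroup of $A\rtimes\Delta$ isomorphic to $F$. By transitivity, it is serial in $G$.
\end{proof}

It follows that the answer to Question~\ref{q:strong} is also negative. We now show that its additional condition can fail even when the subgroup $\Sigma$ is abelian. Let
\[
J=\sum_{f\in F}(f-1)\Fp Q=\ker\bigl(\Fp Q\to\Fp[F\backslash Q]\bigr),\qquad E=J\rtimes Q.
\]
The module $J$ is generated by the two elements $f-1$, where $f$ runs over the generators in \eqref{eq:F}.

\begin{theorem}\label{thm:E}
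The countable group $E$ is residually a finite $p$-group, and $\Sigma(E)=J$. Thus $\Sigma(E)$ is an elementary abelian $p$-group, $E/\Sigma(E)\cong Q$ is an infinite $\RN$-group, and $E$ is not an $\RN$-group.
\end{theorem}

\begin{proof}
The natural maps from $E$ to the finite $p$-groups $\Fp[Q/Q_k]\rtimes(Q/Q_k)$ separate the elements of $E$.

Since $J$ is abelian and normal, $J\le\Sigma(E)$. For the reverse inclusion, let $N\trianglelefteq E$ with $N\not\le J$. We must show that $N$ is not an $\RN$-group.

The image $\bar N$ of $N$ in $Q$ is a non-trivial normal subgroup. It is not solvable by Lemma~\ref{lem:dense}(2), so it has finite index by Lemma~\ref{lem:projection} with $A=0$. The group $\bar N$ acts trivially on $J/(J\cap N)$, because $[J,N]\le J\cap N$. Hence $J/(J\cap N)$ is a finitely generated module over the finite ring $\Fp[Q/\bar N]$, and is finite. It follows that $N$ has finite index in $E$.

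Apply Lemma~\ref{lem:complement} to $J\subseteq\Fp Q$ and $e=1$. It gives an $\omega$-descendant subgroup $H\cong F$ of $E$. Intersecting the corresponding chain with $N$, we see that $H\cap N$ is $\omega$-descendant in $N$. It has finite index in $H$, so it is free of finite rank at least $2$. By Lemma~\ref{lem:free}, $N$ is not an $\RN$-group.

Therefore $\Sigma(E)=J\ne E$. The quotient $Q$ is an $\RN$-group by Proposition~\ref{prop:RN}.
\end{proof}

Theorems~\ref{thm:G} and~\ref{thm:E} together give the theorem of the introduction.

\begin{remark}\label{rem:positive}
Suppose that $M$ is a normal $\RN$-subgroup of a group $Y$, and that every subgroup of $Y/M$ is an $\RN$-group. Then $Y$ is an $\RN$-group. To see this, let $\Lambda/V$ be a factor of a series of $Y$. Its normal subgroup $(\Lambda\cap M)V/V\cong(\Lambda\cap M)/(V\cap M)$ is a factor of the induced series of $M$, and the quotient by this subgroup is a homomorphic image of $\Lambda M/M$. Both are $RN$-groups, hence so is $\Lambda/V$. In particular, neither of the two normal subgroups in Theorem~\ref{thm:G} could have been taken locally solvable.
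\end{remark}

\appendix
\section{Arithmetic subgroups of \texorpdfstring{$\SL_2$}{SL2}}

Let $m\ge2$ be an integer. The group $\SL_2(\Z[1/m])$ is finitely generated. Indeed, $\Z[1/m]$ is a Euclidean ring, so the group is generated by elementary matrices. These all lie in the subgroup generated by $\SL_2(\Z)$ and $\operatorname{diag}(m,m^{-1})$.

The first result used in Proposition~\ref{prop:cover} is the strong approximation theorem, specialized to $\SL_2$ over $\mathbb{Q}$.

\begin{thmA}[\cite{MVW,Weisfeiler}]
Let $S_0$ be a finitely generated subgroup of $\SL_2(\Z[1/m])$ that is Zariski dense in $\SL_2$. Then the closure of $S_0$ in $\prod_{\ell\nmid m}\SL_2(\Z_\ell)$, where $\ell$ runs over primes, is open.
\end{thmA}

The second combines the congruence subgroup property of $\SL_2(\Z[1/m])$ with the fact that non-central normal subgroups of its finite-index subgroups have finite index. Both are proved by Serre \cite{Serre}. For prime $m$, the congruence subgroup property is due to Mennicke \cite{Mennicke}.

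\begin{thmB}[\cite{Serre}]
Let $\Gamma$ have finite index in $\SL_2(\Z[1/m])$, and let $N$ be a normal subgroup of $\Gamma$ not contained in $\{\pm1\}$. Then $N$ contains the kernel of
\[
\SL_2(\Z[1/m])\longrightarrow\SL_2(\Z/n)
\]
for some positive integer $n$ prime to $m$.
\end{thmB}

\begin{thebibliography}{MVW84}

\bibitem[Hal64]{Hall}
P. Hall, \emph{A note on $\overline{SI}$-groups}, J. London Math. Soc. \textbf{39} (1964), 338--344.

\bibitem[HP73]{HickinPhillips}
K. K. Hickin and R. E. Phillips, \emph{On classes of groups defined by systems of subgroups}, Arch. Math. (Basel) \textbf{24} (1973), 346--350.

\bibitem[KM26]{Kourovka}
E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, No.~21, Novosibirsk, 2026, arXiv:1401.0300.

\bibitem[KC47]{KC}
A. G. Kurosh and S. N. Chernikov, \emph{Solvable and nilpotent groups}, Uspekhi Mat. Nauk \textbf{2} (1947), no.~3, 18--59 (Russian).

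\bibitem[Lev89]{Levine}
J. P. Levine, \emph{Link concordance and algebraic closure, II}, Invent. Math. \textbf{96} (1989), 571--592.

\bibitem[MVW84]{MVW}
C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. (3) \textbf{48} (1984), 514--532.

\bibitem[Men67]{Mennicke}
J. Mennicke, \emph{On Ihara's modular group}, Invent. Math. \textbf{4} (1967), 202--228.

\bibitem[Mer63]{Merzlyakov}
Yu. I. Merzlyakov, \emph{On the theory of generalized solvable and generalized nilpotent groups}, Algebra i Logika \textbf{2} (1963), no.~5, 29--36 (Russian).

\bibitem[Rob72]{Robinson}
D. J. S. Robinson, \emph{Finiteness conditions and generalized soluble groups, Part 2}, Springer, 1972.

\bibitem[Ser70]{Serre}
J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. (2) \textbf{92} (1970), 489--527.

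\bibitem[Weh73]{Wehrfritz}
B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[Wei84]{Weisfeiler}
B. Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. (2) \textbf{120} (1984), 271--315.

\bibitem[Wil74]{Wilson}
J. S. Wilson, \emph{$\overline{SN}$ groups with non-abelian free subgroups}, J. London Math. Soc. (2) \textbf{7} (1974), 699--708.

\end{thebibliography}

\end{document}
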